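\documentclass[conference]{IEEEtran}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}{Construction}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A Short Existence Proof for Steiner Systems\\ and Fractional Repetition Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem on which the \emph{Fractional Repetition} codes of El Rouayheb and Ramchandran rest. This is Wilson's theorem: a \emph{Steiner system} $S(2,\alpha,v)$ exists for every large $v$ that satisfies the divisibility conditions.

The proof keeps Wilson's direct constructions, but needs neither his theory of closed sets of pairwise balanced designs, nor the Chowla--Erd\H{o}s--Straus theorem, nor Dirichlet's theorem. Their place is taken by one \emph{lifting} lemma, valid for every index, and one short induction. Only basic facts about finite fields are assumed. The existence of the codes follows in a few lines.
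\end{abstract}

\section{Introduction}

A \emph{distributed storage system} keeps a file on $n$ nodes so that any $k$ of them can recover it, and rebuilds a lost node with help from $d$ others. Dimakis et al.\ determined in \cite{DGWWR} how large the file can be when repair traffic is as small as possible. El Rouayheb and Ramchandran showed in \cite{ER} that this size can be reached with repair by plain copying, if the helpers are prescribed. Their \emph{Fractional Repetition} (FR) codes come from regular graphs and Steiner systems. Further families were studied in \cite{OR,SE}.

Turning a Steiner system into a code takes one counting argument. The difficulty lies in the existence of the Steiner systems. This is Theorem~9 of \cite{ER}, the only statement labeled a theorem there, and it is quoted from Wilson without proof. We take it as the main theorem, prove it in full, and then derive the three families of codes of \cite{ER}.

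Wilson proved the theorem in \cite{W1,W2,W3}. Expositions appear in \cite{Br,BJL}, and the method is reviewed in \cite[Sec.~3]{BD}. One first builds systems of prime power order, and from these one system in each admissible residue class. The passage to all large orders then relies on the \emph{eventual periodicity} of sets closed under pairwise balanced designs (PBDs). This is a substantial theorem in itself, and it uses the Chowla--Erd\H{o}s--Straus theorem on orthogonal Latin squares \cite{CES}. Keevash \cite{K14}, Glock et al.\ \cite{GKLO}, and Delcourt and Postle \cite{DP} later proved existence for every strength. Keevash gave a much shorter proof of that result in \cite{K24}. It needs absorbers, random greedy algorithms and the nibble.

We follow Wilson's constructions and remove the general theory. Wilson lifts a design of prime power index to a multipartite design of index one. Our observation is that, once every index is allowed, lifting the \emph{trivial} design of all $\alpha$-subsets supplies all the base cases of a simple induction. That induction yields a whole arithmetic progression of orders, and periodicity follows in one more step. The lifting itself has a short proof if the parameters are chosen generically and the linear map is chosen last. Its index-one case supplies all the Latin squares we need.

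Section~\ref{sec:model} states the theorem and fixes the language, and Section~\ref{sec:examples} illustrates the method. The proof occupies Sections~\ref{sec:covers}--\ref{sec:large}. The codes are obtained in Section~\ref{sec:codes}, and Section~\ref{sec:conclusion} lists some remaining questions.

\section{Motivation and Model}\label{sec:model}

An FR code with repetition degree $\rho$ is a family of $n$ sets of $d$ packets each, one set per node, in which every packet occurs exactly $\rho$ times. Following \cite{ER}, it is \emph{universally good} if, for each $k\le d$, any $k$ nodes together hold at least
\begin{equation}\label{eq:capacity}
kd-\binom{k}{2}
\end{equation}
distinct packets. An outer MDS code then stores a file of this size, which is the capacity found in \cite{DGWWR}. The bound holds when no two nodes share two packets, and this is why Steiner systems enter.

\begin{definition}[Steiner System]
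An $S(2,\alpha,v)$ is a family of $\alpha$-subsets (blocks) of a set of $v$ points such that each pair of points lies in exactly one block. We call $v$ an \emph{order} if such a system exists. We call $v$ \emph{admissible} if $r=(v-1)/(\alpha-1)$ is an integer and $\alpha\mid vr$.
\end{definition}

\begin{theorem}[Wilson]\label{th:main}
For each $\alpha\ge2$, every sufficiently large admissible integer is an order.
\end{theorem}

We fix $\alpha$ and work with graphs. A \emph{$\lambda$-cover} of a graph $G$ by $\beta$-cliques is a list of $\beta$-cliques of $G$ that contains every edge exactly $\lambda$ times. Repeated cliques count as different members, and $\lambda\geq1$ is the \emph{index}. A $1$-cover is a \emph{decomposition}. We say that $G$ is \emph{decomposable} if it has a decomposition into $\alpha$-cliques. Thus $v$ is an order exactly when $K_v$ is decomposable.

The \emph{blow-up} $G(m)$ replaces each vertex of $G$ by $m$ independent vertices and each edge by a complete bipartite graph. In particular, $K_t(m)$ is the complete multipartite graph with $t$ parts of size $m$. The following facts are standard.

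\begin{proposition}\label{prop:fill}
(a) Let $K_t(m)$ be decomposable. If $m$ is an order, so is $tm$. If $m+1$ is an order, so is $tm+1$.

(b) $K_t(\alpha-1)$ is decomposable if and only if $t(\alpha-1)+1$ is an order.
\end{proposition}
\begin{IEEEproof}
For (a), put a Steiner system on each part, or on each part together with one common new point. Since $\alpha$ is an order, this gives one direction of (b). For the other, delete a point and use what remains of the blocks through it as the parts.
\end{IEEEproof}

\section{Examples}\label{sec:examples}

Two cases with $\alpha=3$ show how a first system is found and how larger ones grow from it. The proof does not depend on them.

\begin{example}
The differences of $\{0,1,3\}\subset\F_7$ are $\pm1,\pm2,\pm3$. Its seven translates therefore cover each pair once, and $7$ is an order.
\end{example}

\begin{example}\label{ex:grow}
Both $7$ and $9$ are orders, so $K_3(2)$ and $K_4(2)$ are decomposable. The sixteen lines $\{(\xi,x+\xi y):\xi\in\F_4\}$, with $x,y\in\F_4$, decompose $K_4(4)$ into $4$-cliques. Delete one vertex and add the parts as cliques. This splits the edges of $K_{15}$ into cliques of sizes $3$ and $4$. Blowing up by $2$ shows that $K_{15}(2)$ is decomposable, so $31$ is an order.
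\end{example}

Table~\ref{tab:comparison} compares the classical proof with the one below.

\begin{table*}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Task & Classical proof & Proof given here\\ \hline\hline
Reducing the index to one & Prime power index, found by Dirichlet's theorem & Any index (Lemma~\ref{lem:lift})\\ \hline
Orthogonal Latin squares & Chowla--Erd\H{o}s--Straus theorem & The same lemma with $\lambda=1$\\ \hline
Periodicity of the orders & Structure theory of PBD-closed sets & Steps 1 and 2 of Section~\ref{sec:large}\\ \hline
\end{tabular}
\caption{The parts of the classical proof that are replaced.}
\label{tab:comparison}
\end{table*}

\section{Covers with $\lambda\ge1$}\label{sec:covers}

\subsection{Lifting a Cover}

The next construction is a form of Wilson's block spreading \cite{W3}, which was extended by Blanchard \cite{Bl} and by Moh\'acsy and Ray-Chaudhuri \cite{MR}. For $\lambda=1$ it is MacNeish's construction of orthogonal Latin squares \cite{Mac}.

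\begin{construction}\label{con:lift}
Let $\mathcal B$ be a $\lambda$-cover of a graph $G$ on $\{1,\dots,t\}$, and let $R$ be a commutative ring with $m$ elements.
\begin{enumerate}
\item Choose $\xi_1,\dots,\xi_t\in R$ with invertible differences, and $z_{B,i}\in R$ for all $i\in B\in\mathcal B$.
\item Choose an additive map $\varphi$ from $R$ to an abelian group $\Lambda$ with $\lambda$ elements.
\item View $G(m)$ on $\{1,\dots,t\}\times R$. For each $B\in\mathcal B$, $x\in R$ and $y\in\ker\varphi$, take the clique
\[
\{(i,\;x+\xi_iy+z_{B,i}):i\in B\}.
\]
\end{enumerate}
\end{construction}

For $i<j$ in $B$, define the \emph{slope}
\[
\sigma_{B,ij}=\frac{z_{B,j}-z_{B,i}}{\xi_j-\xi_i}.
\]
Consider an edge joining $(i,w)$ and $(j,w')$, and put $\tau=(w'-w)/(\xi_j-\xi_i)$. The clique given by $(B,x,y)$ contains this edge exactly when
\[
i,j\in B,\qquad y=\tau-\sigma_{B,ij},\qquad x=w-\xi_iy-z_{B,i}.
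\]
This $y$ lies in $\ker\varphi$ exactly when $\varphi(\sigma_{B,ij})=\varphi(\tau)$. Hence the cliques decompose $G(m)$ provided that
\begin{quote}
$(*)$ for each edge $ij$ of $G$, the $\lambda$ values $\varphi(\sigma_{B,ij})$ with $i,j\in B$ run through $\Lambda$.
\end{quote}

\begin{lemma}\label{lem:lift}
Suppose $G$ has a $\lambda$-cover by $\beta$-cliques. There is an integer $Q$ such that $G(m)$ has a decomposition into $\beta$-cliques whenever $\lambda\mid m$ and all maximal prime power divisors of $m$ exceed $Q$. In particular, this holds for all large powers $m$ of $\lambda$, and for all multiples $m$ of $\lambda(Q!)^Q$.
\end{lemma}
\begin{IEEEproof}
Let $p$ be a prime dividing $\lambda$, and regard the $\xi_i$ and $z_{B,i}$ as indeterminates over $\F_p$. The slopes are then linearly independent over $\F_p$. Indeed, take a relation with coefficients $c_{B,ij}$, multiply it by $\xi_j-\xi_i$, and set $\xi_j=\xi_i$. This leaves $\sum_{B\ni i,j}c_{B,ij}(z_{B,j}-z_{B,i})=0$, so each $c_{B,ij}$ is zero.

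Let $\Delta=\prod_{i<j}(\xi_j-\xi_i)$. Then $\Delta\prod_f(\Delta f)$ is a nonzero polynomial, where $f$ runs over the finitely many nontrivial $\F_p$-combinations of slopes. It takes a nonzero value over any field of characteristic $p$ with more elements than its degree. Choose $Q$ larger than $t$ and than these degrees for all $p\mid\lambda$. In any $\F_q$ with $q>Q$ we can now give values to the indeterminates so that the $\xi_i$ are distinct and, if the characteristic $p$ divides $\lambda$, the slopes are linearly independent over $\F_p$.

Take $R=\prod\F_q$, over the maximal prime power divisors $q$ of $m$, and make these choices in each factor. Write $\lambda=\prod p^{e_p}$ and let $\Lambda=\prod(\F_p)^{e_p}$. Prescribe the values $\varphi(\sigma_{B,ij})$ in any way that satisfies $(*)$. For each $p\mid\lambda$, independence gives an $\F_p$-linear map from the factor of $R$ of characteristic $p$ to $(\F_p)^{e_p}$ that takes the prescribed $p$-components. Together these maps define $\varphi$.
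\end{IEEEproof}

The argument of Example~\ref{ex:grow}, a classical truncation and weighting \cite{BSP,W1}, now applies in general.

\begin{corollary}\label{cor:sum}
For each $a\ge2$ there is a positive integer $M_a$ with the following property. Let $g\geq1$, $1\le s\le m$ and $M_a\mid m$. If $K_t(g)$ is decomposable for $t=a,a+1,m,s$, then so is $K_{am+s}(g)$.
\end{corollary}
\begin{IEEEproof}
Apply Lemma~\ref{lem:lift} to $K_{a+1}$ covered by itself. It gives $M_a$ such that $K_{a+1}(m)$ decomposes into $(a+1)$-cliques when $M_a\mid m$. Delete all but $s$ vertices of one part, and add the parts as cliques. This splits the edges of $K_{am+s}$ into cliques with sizes in $\{a,a+1,m,s\}$. Now blow up by $g$.
\end{IEEEproof}

\subsection{Covers of Complete Graphs}

Admissibility is used only in the next lemma, which is due to Graver and Jurkat \cite{GJ} and to Wilson \cite{Wsigned}.

\begin{lemma}\label{lem:cover}
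Let $u\ge\alpha+2$ be admissible and let $N\ge1$. Then $K_u$ has a $\lambda$-cover by $\alpha$-cliques with $\lambda>1$ and $\lambda\equiv1\pmod N$.
\end{lemma}
\begin{IEEEproof}
We work with integer weights on the edges of $K_u$. Write $[B]$ for the sum of the edges inside an $\alpha$-set $B$. We first show that $K_u=\sum c_B[B]$ for some integers $c_B$.

Repeat the sequence $1,\dots,u$ a total of $r=(u-1)/(\alpha-1)$ times. As $\alpha\mid ur$, we can cut the result into segments of length $\alpha$. Each segment is an $\alpha$-set, and each vertex lies in $r$ of them. Subtracting their cliques from $K_u$ leaves a weighting with total weight zero at every vertex.

For distinct vertices $1,x,y,z$ and an $(\alpha-2)$-set $T$ avoiding them, we have
\[
[Txy]-[Tx1]-[Tzy]+[Tz1]=xy-x1-zy+z1,
\]
where $Txy$ means $T\cup\{x,y\}$. Subtracting a multiple of this changes no vertex total. For $x=u,u-1,\dots,4$ in turn, use it with $z\in\{2,3\}\setminus\{y\}$ to clear each edge $xy$ with $1<y<x$. The edge $x1$ is then clear too, because the total at $x$ is zero. What remains is a weighting of a triangle with zero vertex totals, which is zero. So the integers $c_B$ exist.

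Add the same large multiple $N'$ of $N$ to the coefficient of every $\alpha$-set. All coefficients become positive, and they describe a cover of index $\lambda=1+N'\binom{u-2}{\alpha-2}$.
\end{IEEEproof}

\section{Steiner Systems with $v$ a Prime Power}\label{sec:prime}

The following lemma, and the idea of proving it by a variance count, are Wilson's \cite{Wcyc}.

\begin{lemma}\label{lem:prime}
Every sufficiently large prime power $q\equiv1\pmod{\alpha(\alpha-1)}$ is an order.
\end{lemma}
\begin{IEEEproof}
Put $\ell=\binom{\alpha}{2}$, and let $H$ be the subgroup of $\F_q^*$ of size $h=(q-1)/\ell$. Since $h$ is even, $H$ is a disjoint union $S\cup(-S)$. Name its $\ell$ cosets $C_{ij}$, for $1\le i<j\le\alpha$. It suffices to find $x_1,\dots,x_\alpha$ with $x_j-x_i\in C_{ij}$ for all $i<j$. For then the differences $\pm s(x_j-x_i)$, with $s\in S$, list each nonzero element once. The translates of the sets $\{sx_1,\dots,sx_\alpha\}$ therefore form an $S(2,\alpha,q)$.

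Let $A\subseteq\F_q$ have size $b>0$. For $x\in\F_q$ and a coset $C$, put $\nu(x,C)=|A\cap(x+C)|$. Each point lies in $x+C$ for $q-1$ of the $q\ell$ pairs $(x,C)$. Two distinct points $y,y'$ both do so for $h-1$ pairs, because $(y-x)/(y'-x)$ takes each value in $H\setminus\{1\}$ once and is never $1$. Thus $\sum\nu=b(q-1)$ and $\sum\nu(\nu-1)=b(b-1)(h-1)$, which gives
\[
\sum_{x,C}\Bigl(\nu(x,C)-\frac b\ell\Bigr)^2=b(q-h)-b^2\Bigl(1-\frac1\ell\Bigr)\le bq.
\]
Call $x$ \emph{bad} for $A$ if $\nu(x,C)<b/(2\ell)$ for some $C$. By this inequality, at most $4\ell^2q/b$ elements are bad for $A$.

Start with $A_1=\dots=A_\alpha=\F_q$. For $i=1,\dots,\alpha$, pick $x_i\in A_i$ that is bad for no $A_j$ with $j>i$, and replace each such $A_j$ by $A_j\cap(x_i+C_{ij})$. All the sets keep size at least $q/(2\ell)^\alpha$. So each step excludes at most $\alpha(2\ell)^{\alpha+2}$ elements, and a choice is available when $q$ is large.
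\end{IEEEproof}

\section{Steiner Systems with Large $v$}\label{sec:large}

We now prove the theorem. Step~1 is the shortcut described in the introduction. Steps~2 and~3 are direct versions of arguments in \cite{W2,W3}.

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]

\emph{Step 1: an arithmetic progression of orders.}
Let $t_0=(\alpha+1)(\alpha+\alpha M_\alpha)$, with $M_\alpha$ from Corollary~\ref{cor:sum}. For $t\ge\alpha$, the list of all $\alpha$-subsets is a cover of $K_t$ of index $\binom{t-2}{\alpha-2}$. Apply Lemma~\ref{lem:lift} to the finitely many such covers with $t<t_0$. We get a multiple $g_0$ of $\alpha(\alpha-1)$ such that $K_t(g)$ is decomposable whenever $\alpha\le t<t_0$ and $g_0\mid g$.

A prime not dividing $g_0$ has arbitrarily large powers $q\equiv1\pmod{g_0}$. Fix one so large that $q$ is an order (Lemma~\ref{lem:prime}) and $K_\alpha(q)$ is decomposable (Lemma~\ref{lem:lift} with $\lambda=1$). Put $g=q-1$.

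We claim that $K_t(g)$ is decomposable for \emph{every} $t\ge\alpha$. Let $t\ge t_0$ and use induction. Write $t=\alpha m+s$ with $M_\alpha\mid m$ and $\alpha\le s<\alpha+\alpha M_\alpha$. Since $t\ge(\alpha+1)s$, we have $s\le m$. The numbers $\alpha,\alpha+1,m,s$ all lie in $[\alpha,t)$, so Corollary~\ref{cor:sum} proves the claim. As $g+1$ is an order, Proposition~\ref{prop:fill}(a) shows that
\begin{equation}\label{eq:progression}
tg+1\ \text{ is an order for every } t\ge\alpha.
\end{equation}

\emph{Step 2: one order settles its residue class.}
The number $\alpha g+1$ is an order by \eqref{eq:progression}, and $\alpha g+\alpha=\alpha q$ is an order by Proposition~\ref{prop:fill}(a). Put $a=\alpha g/(\alpha-1)$. By Proposition~\ref{prop:fill}(b), both $K_a(\alpha-1)$ and $K_{a+1}(\alpha-1)$ are decomposable.

Let $w>1$ be any order. Then $w=s(\alpha-1)+1$, where $s$ counts the blocks through a point, and $K_s(\alpha-1)$ is decomposable. Let $m\ge s$ be any large multiple of $gM_a$. By \eqref{eq:progression}, $m(\alpha-1)+1$ is an order, so $K_m(\alpha-1)$ is decomposable. Corollary~\ref{cor:sum} now decomposes $K_{am+s}(\alpha-1)$, and so
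\[
(am+s)(\alpha-1)+1=w+\alpha gm
\]
is an order. Put $N=\alpha g^2M_a$, which does not depend on $w$. We have shown that every large $v\equiv w\pmod N$ is an order.

\emph{Step 3: every admissible class contains an order.}
Let $u\ge\alpha+2$ be admissible, and take a cover of $K_u$ of index $\lambda\equiv1\pmod N$, $\lambda>1$, from Lemma~\ref{lem:cover}. For large $e$, the graph $K_u(\lambda^e)$ is decomposable by Lemma~\ref{lem:lift}. Since $g\mid N$, the number $\lambda^e$ is an order by \eqref{eq:progression}. Proposition~\ref{prop:fill}(a) gives the order $w=u\lambda^e\equiv u\pmod N$. By Step~2, every large $v\equiv u\pmod N$ is an order. There are only $N$ residue classes, so the theorem follows.
\end{IEEEproof}

\section{Fractional Repetition Codes with $\rho\ge2$}\label{sec:codes}

The three families below, and the count showing that they meet \eqref{eq:capacity}, are those of \cite{ER}.

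\begin{corollary}
Universally good FR codes exist
\begin{enumerate}
\item with $\rho=2$, whenever $1\le d<n$ and $nd$ is even;
\item with $(n,d,\rho)=(vr/\alpha,\alpha,r)$ and with $(n,d,\rho)=(v,r,\alpha)$, where $r=(v-1)/(\alpha-1)$, for every order $v>\alpha$, and hence for every large admissible $v$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
For 1), take the integers modulo $n$ as nodes. Join $x$ to $x\pm1,\dots,x\pm\lfloor d/2\rfloor$, and also to $x+n/2$ if $d$ is odd. This graph is simple and $d$-regular. Each edge is a packet, stored at its two ends.

For 2), an $S(2,\alpha,v)$ has $r$ blocks through each point and $vr/\alpha$ blocks in all. Let the blocks store their points, or let the points store their blocks.

In all three codes, two nodes share at most one packet. So the $i$th of any $k$ nodes holds at least $d-(i-1)$ packets that the earlier ones do not. Summing over $i$ gives \eqref{eq:capacity}.
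\end{IEEEproof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

We proved Wilson's theorem for all block sizes and all large admissible orders, and deduced the existence of the FR codes of \cite{ER}. No result of design theory was assumed. The constructions are classical, and we claim no novelty for the statements of the lemmas. The contribution is the shorter route, through the generic choice in Lemma~\ref{lem:lift} and the induction from trivial covers in Step~1.

The earlier proofs give more than Theorem~\ref{th:main}: Wilson's allows several block sizes at once, and those in \cite{K14,GKLO,DP,K24} allow every strength. Our argument says nothing about small orders, so it does not replace the complete results for $\alpha\le5$ quoted in \cite{ER}. It also leaves the FR capacity studied there untouched. We do not know whether an equally short argument can give a reasonable threshold for $v$, or can construct Steiner systems of strength three for all large admissible orders.

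\end{document}
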